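\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Riesz transforms and a maximum principle]
{The fractional Riesz transform and the Wolff potential: a proof by
the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(d-1,d)$, and let $\mu$ be a finite measure in $\Rd$ with bounded
$s$-dimensional Riesz transform. We give a short proof of the weak type
estimate of Jaye, Nazarov and Volberg for the number of scales at which
$\mu$ has large density. The proof consists of minimizing one cubic
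functional and evaluating the fractional Laplacian of its first variation
at one point.

The argument in fact yields the sharp Wolff energy bound of Jaye, Nazarov,
Reguera and Tolsa, and with it the upper bound for the
Calder\'on--Zygmund capacity.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$ and a number $s\in(d-1,d)$. To a finite nonnegative
Borel measure $\mu$ in $\Rd$ we attach its Riesz transform and its Wolff
potential,
$$
R(\mu)(x)=\int_{\Rd}\frac{y-x}{|y-x|^{1+s}}\,d\mu(y),\qquad
\W(\mu)(x)=\int_0^\infty\Bigl(\frac{\mu(B(x,r))}{r^s}\Bigr)^2\frac{dr}{r}.
$$
The first integral converges absolutely outside a set of Lebesgue measure
zero, and $\|\cdot\|_{L^\infty}$ refers to the Lebesgue measure. Let
$\mathcal L$ be the measure $\frac{dr}{r}$ on $(0,\infty)$, and put
$$
E(x,\Delta)=\{r>0:\mu(B(x,r))>\Delta r^s\}.
$$
Our purpose is to give a simple proof of the main theorem of Jaye, Nazarov
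and Volberg \cite{JNV}.

\begin{thm}\label{weak}
There are constants $C,\alpha>0$, depending only on $s$ and $d$, such that
if $\|R(\mu)\|_{L^\infty}\leq1$, then
$$
\mu\bigl(\{x\in\Rd:\mathcal L(E(x,\Delta))>T\}\bigr)
\leq\frac{C\mu(\Rd)}{\Delta\log^\alpha T}
$$
for all $\Delta>0$ and $T>e$.
\end{thm}

We obtain this, with $\alpha=1$, by applying Chebyshev's inequality to a
stronger estimate.

\begin{thm}\label{strong}
If $\|R(\mu)\|_{L^\infty}\leq1$, then
$\int_{\Rd}\W(\mu)\,d\mu\leq C\mu(\Rd)$, where $C$ depends only on $s$
and $d$.
\end{thm}

Both statements are known, and what we offer is the proof. For $0<s<1$,
the analogue of Theorem \ref{strong} is due to Mateu, Prat and Verdera
\cite{MPV}, whose symmetrization argument is not available when $s>1$.
The proof of Theorem \ref{weak} in \cite{JNV} joins a quantitative form of
Vihtil\"a's theorem \cite{V} to the Cantor construction of Eiderman,
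Nazarov and Volberg \cite{ENV}. Jaye and Nazarov \cite{JN} later bounded
the Wolff energy with a large exponent in place of $2$, by means of a
blow-up argument and their theory of reflectionless measures. Their result
also implies Theorem \ref{weak}. The exponent $2$ was reached by Jaye,
Nazarov, Reguera and Tolsa in the memoir \cite{JNRT}, which builds on
\cite{JN} and on the work of Reguera and Tolsa \cite{RT}.

All of these routes to Theorem \ref{weak} begin with a non-homogeneous
$T(1)$-theorem. They then select good scales, and add up the contributions
of those scales by almost orthogonality. The proof below has none of these
steps, and it needs no blow-up. Apart from elementary real and Fourier
analysis, it uses only the formula for the Fourier transform of
$|x|^{1-s}$.

The idea is as follows. For a nonnegative function $f$, we wish to show that
$I(f)=\int|R(f)|^2f$ dominates a Littlewood--Paley version $S(f)$ of the
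Wolff energy. Let $L$ be the fractional Laplacian of order $d+1-s<2$.
Outside the support of $f$, the first variation of $I$ is subharmonic for
$L$, with an explicit square function of $R(f)$ to spare. This square
function controls $L$ of the first variation of $S$. So the first variation
of $I-\varepsilon S$ is still subharmonic there if $\varepsilon$ is small.
Were $I-\varepsilon S$ ever negative, minimization would produce an $f$ for
which this first variation is strictly negative on the support. The maximum
principle would then force it to decay no faster than $|x|^{1-s}$. But it
is $O(|x|^{-s})$.

Much of this is borrowed. The idea of minimizing an energy of the type $I$,
and of applying the maximum principle to its first variation, comes from
\cite{ENV}; see also \cite[Section 6]{JNV}. So does the vector field $\psi$
of Section \ref{testsec}. The square function is the remainder in the
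pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}, and using that
remainder to absorb other terms is a device familiar from the work of
Constantin and Vicol \cite{CV}. The comparison of the Wolff energy with $S$
is a standard fact about Besov norms, see \cite[Chapter 4]{AH}, and a
related comparison appears in \cite{CPT}. The steps that we have not found
in the literature are the inclusion of $S$ in the functional being
minimized, which treats all scales at once, and the contradiction at
infinity.

\subsection{The plan of the paper}
Section \ref{prelim} collects elementary facts. In Section \ref{redsec} we
state two propositions, deduce the theorems from them, and prove the first.
The second, which carries the argument, is proved in Section \ref{mainsec}.
Section \ref{capsec} records some consequences and is not needed for the
theorems above.

\section{Preliminaries}\label{prelim}

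\subsection{Notation}
Constants $C$ and $C_1$ depend only on $s$ and $d$, and $C$ may vary
between occurrences. Balls are open. Integrals over $\Rd$ with no measure
indicated, and the norms $\|\cdot\|_p$, are taken with respect to the
Lebesgue measure $m_d$. We identify a function $f$ with the measure
$fm_d$, and $\supp(f)$ is the closed support of that measure. The space of
real bounded Borel functions with compact support is denoted by
$L^\infty_c$.

For $t>0$ we write $g_t(x)=t^{-d}g(x/t)$. We fix a nonnegative function
$\rho\in C_0^\infty(B(0,1))$ with $\int\rho=1$. Put
$$
\sigma=d+1-s\in(1,2),\qquad k(x)=|x|^{1-s},\qquad
K(x)=-\frac{x}{|x|^{1+s}}.
$$
Then $\nabla k=(s-1)K$ and $R(\mu)=K*\mu$. The convolution of two vector
fields is formed with the scalar product. Since $K$ is odd, the operator
$R^*(G)=-K*G$ satisfies $\int R(h)\cdot G=\int h\,R^*(G)$ whenever $h$ and
the components of $G$ lie in $L^\infty_c$.

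We use the Fourier transform
$\F g(\xi)=\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. There is a constant
$b=b(s,d)>0$ such that, for every Schwartz function $g$,
\begin{equation}\label{fourier}
k*g=b\,\F^{-1}\bigl(|\xi|^{-\sigma}\widehat g\,\bigr),\qquad
K*g=\frac{b}{s-1}\,\F^{-1}\bigl(i\xi|\xi|^{-\sigma}\widehat g\,\bigr).
\end{equation}
The first formula is in \cite[Chapter V, \S1]{St}, and the second follows
from it by differentiation.

\subsection{The fractional Laplacian}
For a bounded Borel function $v$, scalar or vector valued, that is $C^2$
near $x$, define
\begin{align*}
Lv(x)&=\frac12\int\frac{2v(x)-v(x+h)-v(x-h)}{|h|^{d+\sigma}}\,dh,\\
\Gamma(v)(x)&=\int\frac{|v(y)-v(x)|^2}{|y-x|^{d+\sigma}}\,dy.
\end{align*}
Both integrals converge absolutely because $0<\sigma<2$. The identity
$|p|^2-|q|^2=2p\cdot(p-q)-|p-q|^2$, with $p=v(x)$ and $q=v(x\pm h)$, gives
\begin{equation}\label{square}
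L(|v|^2)(x)=2v(x)\cdot Lv(x)-\Gamma(v)(x).
\end{equation}
By homogeneity and rotation invariance,
$\int(1-\cos(h\cdot\xi))|h|^{-d-\sigma}dh=a|\xi|^\sigma$ for some $a>0$.
Hence, by Fubini's theorem,
\begin{equation}\label{symbol}
L(\F^{-1}m)=a\,\F^{-1}(|\xi|^\sigma m)
\quad\text{whenever }(1+|\xi|^2)m\in L^1.
\end{equation}

\begin{lem}\label{harmonic}
Let $g\in L^\infty_c$. The functions $k*g$ and $K*g$ are bounded and
continuous. Outside $\supp(g)$ they are smooth, and
$L(k*g)=0$, $L(K*g)=0$. As $|x|\to\infty$,
$$
|x|^{s-1}(k*g)(x)\to\int g\qquad\text{and}\qquad (K*g)(x)=O(|x|^{-s}).
$$
\end{lem}

\begin{proof}
The kernels are locally integrable, homogeneous, and smooth away from the
origin. This gives everything except the assertion about $L$. If $g$ is
smooth, then \eqref{fourier} and \eqref{symbol} yield $L(k*g)=ab\,g$ and
$L(K*g)=\frac{ab}{s-1}\nabla g$, which vanish outside $\supp(g)$.

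In general, let $v$ be $k*g$ or $K*g$, and let $x\notin\supp(g)$. The smooth
case, applied to $\rho_\delta*g$, shows that $L(\rho_\delta*v)(x)=0$ for
small $\delta$. As $\delta\to0$, we have $\rho_\delta*v\to v$ uniformly on
$\Rd$ and in $C^2$ near $x$. Therefore $Lv(x)=0$.
\end{proof}

\subsection{Test functions}\label{testsec}
Fix a real even Schwartz function $\eta$ with $\widehat\eta=1$ on $B(0,1)$,
and let $\varphi=\eta-\eta_2$. Since $\widehat\varphi$ vanishes near the
origin, $L\varphi$ is a Schwartz function by \eqref{symbol}. For the same
reason,
$$
\psi=\frac{s-1}{ib}\,\F^{-1}\bigl(\xi|\xi|^{\sigma-2}\widehat\varphi\,\bigr)
$$
is a Schwartz vector field with $\int\psi=0$. By \eqref{fourier} we have
$\psi*K=\varphi$, and so $\psi_t*K=t^{d-s}\varphi_t$ by scaling. Fubini's
theorem now gives
\begin{equation}\label{reproduce}
t^{d-s}\varphi_t*f=\psi_t*R(f)\qquad\text{for }f\in L^\infty_c,\ t>0.
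\end{equation}

\section{Reduction to two cubic estimates}\label{redsec}

Let $\D=\{2^j:j\in\mathbf Z\}$. For a finite measure $\mu$ and a function
$f\in L^1\cap L^\infty$, set
$$
S(\mu)=\sum_{t\in\D}t^{2(d-s)}\|\varphi_t*\mu\|_3^3,\qquad
I(f)=\int|R(f)|^2f .
$$
The first proposition is routine and does not involve the Riesz transform.

\begin{prop}\label{prop1}
Every finite nonnegative measure $\mu$ satisfies
$\int\W(\mu)\,d\mu\leq CS(\mu)$.
\end{prop}

The second is the substance of the paper.

\begin{prop}\label{prop2}
Every nonnegative $f\in L^\infty_c$ satisfies $S(f)\leq C_1I(f)$.
\end{prop}

We first show how the theorems follow.

\begin{proof}[Proof of Theorem \ref{strong}]
Proposition \ref{prop2} extends to all nonnegative $f\in L^1\cap L^\infty$.
Indeed, let $f^n=\chi_{B(0,n)}f$. Since $|K|*f$ is bounded, $R(f^n)\to R(f)$
pointwise and boundedly, whence $I(f^n)\to I(f)$. Also
$\varphi_t*f^n\to\varphi_t*f$ pointwise, so $S(f)\leq\liminf S(f^n)$ by
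Fatou's lemma.

Now let $\mu$ be any finite nonnegative measure. Then
$\rho_\delta*\mu\in L^1\cap L^\infty$, and
$\varphi_t*\rho_\delta*\mu\to\varphi_t*\mu$ pointwise as $\delta\to0$. The
two propositions and Fatou's lemma give
\begin{equation}\label{general}
\int\W(\mu)\,d\mu\leq CS(\mu)\leq C\liminf_{\delta\to0}I(\rho_\delta*\mu).
\end{equation}
Since $|K|*\rho_\delta$ is bounded, Fubini's theorem shows that
$R(\rho_\delta*\mu)=\rho_\delta*R(\mu)$. If $\|R(\mu)\|_{L^\infty}\leq1$,
this function has modulus at most $1$ everywhere, and so
$I(\rho_\delta*\mu)\leq\int\rho_\delta*\mu=\mu(\Rd)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
On the set $A=\{x:\mathcal L(E(x,\Delta))>T\}$ we have
$\W(\mu)\geq\Delta^2T$. Theorem \ref{strong} therefore gives
$\mu(A)\leq C\mu(\Rd)/(\Delta^2T)$. Taking the geometric mean of this bound
and the trivial bound $\mu(A)\leq\mu(\Rd)$, we obtain
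$$
\mu(A)\leq\frac{C\mu(\Rd)}{\Delta\sqrt T}
\leq\frac{C\mu(\Rd)}{\Delta\log T}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Choose a Schwartz function $\zeta\geq\chi_{B(0,2)}$ with $\widehat\zeta$
supported in $B(0,1)$. A large multiple of $|\F^{-1}g|^2$ will do, where
$g\in C_0^\infty(B(0,\frac12))$ is nonnegative and not identically zero.

If $y\in B(x,t)$, then $B(x,t)\subset B(y,2t)$. Averaging over such $y$ and
changing the order of integration, we get
$$
\int\mu(B(x,t))^2d\mu(x)\leq\frac{C}{t^d}\int\mu(B(y,2t))^3dy
\leq Ct^{2d}\|\zeta_t*\mu\|_3^3 .
$$
Split the integral defining $\W(\mu)$ over the intervals $(t/2,t]$,
$t\in\D$. With $\kappa=\frac23(d-s)>0$, this yields
\begin{equation}\label{discrete}
\int\W(\mu)\,d\mu\leq
C\sum_{t\in\D}\bigl(t^\kappa\|\zeta_t*\mu\|_3\bigr)^3 .
\end{equation}
Next, $\zeta_t=\zeta_t*\eta_t$. Moreover
$\eta_t*\mu=\sum_{j\geq0}\varphi_{2^jt}*\mu$, because the series telescopes
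and $\eta_r*\mu\to0$ uniformly as $r\to\infty$. Consequently,
$$
t^\kappa\|\zeta_t*\mu\|_3\leq\|\zeta\|_1\sum_{j\geq0}2^{-j\kappa}\,
(2^jt)^\kappa\|\varphi_{2^jt}*\mu\|_3 .
$$
By the triangle inequality in $\ell^3(\D)$, the right hand side of
\eqref{discrete} is at most $C(\sum_{j\geq0}2^{-j\kappa})^3S(\mu)$.
\end{proof}

\section{The proof of Proposition \ref{prop2}}\label{mainsec}

Fix a finite set $\D'\subset\D$, and let $S'$ be the part of the sum $S$
over $t\in\D'$. It is enough to prove that $S'(f)\leq C_1I(f)$ with $C_1$
independent of $\D'$.

\subsection{The first variations}
For $f\in L^\infty_c$, define
\begin{align*}
H&=|R(f)|^2+2R^*(fR(f)),\\
P&=3\sum_{t\in\D'}\varphi_t*\bigl(|\theta^t|\,\theta^t\bigr),
\qquad\text{where }\theta^t=t^{d-s}\varphi_t*f .
\end{align*}
Differentiating under the integral sign, and recalling that $\varphi$ is
even, we find that for every $h\in L^\infty_c$,
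\begin{equation}\label{variations}
\frac{d}{d\tau}\Big|_{\tau=0}I(f+\tau h)=\int Hh,\qquad
\frac{d}{d\tau}\Big|_{\tau=0}S'(f+\tau h)=\int Ph .
\end{equation}
The components of $fR(f)$ lie in $L^\infty_c$ and are supported in
$\supp(f)$. By Lemma \ref{harmonic}, the function $H$ is therefore bounded,
continuous, smooth outside $\supp(f)$, and $O(|x|^{-s})$ at infinity. The
function $P$ is in the Schwartz class, being a finite sum of convolutions
of Schwartz functions with rapidly decreasing functions.

\begin{lem}\label{key}
There is a constant $C_1>0$, independent of $f$ and $\D'$, such that for
every $x\notin\supp(f)$,
$$
LH(x)=-\Gamma(R(f))(x)\qquad\text{and}\qquad
|LP(x)|\leq C_1\Gamma(R(f))(x).
$$
\end{lem}

\begin{proof}
Write $F=R(f)$. By Lemma \ref{harmonic}, both $LF$ and $L(R^*(fF))$ vanish
at $x$. The first assertion now follows from \eqref{square}.

For the second, let $G(y)=|F(y)-F(x)|^2$. From \eqref{reproduce} and
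$\int\psi=0$ we get $\theta^t=\psi_t*(F-F(x))$. Hence
$|\theta^t|^2\leq\|\psi\|_1\,|\psi|_t*G$ by the Cauchy--Schwarz inequality.
Since $L(\varphi_t)=t^{-\sigma}(L\varphi)_t$, it follows that
$$
|LP(x)|\leq3\sum_{t\in\D'}t^{-\sigma}
\bigl(|L\varphi|_t*|\theta^t|^2\bigr)(x)
\leq C\sum_{t\in\D}t^{-\sigma}(w_t*G)(x),
$$
where $w=|L\varphi|*|\psi|$. As $L\varphi$ and $\psi$ are Schwartz
functions, $w(z)\leq C(1+|z|)^{-d-2}$. Thus, for $z\neq0$,
$$
\sum_{t\in\D}t^{-\sigma}w_t(z)\leq
\frac{C}{|z|^{d+2}}\sum_{t\in\D,\ t\leq|z|}t^{2-\sigma}
+C\sum_{t\in\D,\ t>|z|}t^{-d-\sigma}\leq\frac{C}{|z|^{d+\sigma}},
$$
where we have used that $\sigma<2$. We conclude that
$|LP(x)|\leq C\int G(y)|x-y|^{-d-\sigma}dy=C\,\Gamma(F)(x)$.
\end{proof}

\subsection{An extremal problem}
Put $\varepsilon=1/C_1$. Suppose, contrary to our claim, that
$I(f^0)<\varepsilon S'(f^0)$ for some nonnegative $f^0\in L^\infty_c$. Then
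we may choose $\lambda>0$ so small that the functional
$$
J(f)=I(f)-\varepsilon S'(f)+\lambda\int f
$$
is negative at $f^0$.

\begin{lem}\label{extremal}
There is a nonnegative $f\in L^\infty_c$ with $\int f>0$ whose first
variations satisfy $H-\varepsilon P\leq-\lambda$ on $\supp(f)$.
\end{lem}

\begin{proof}
We minimize $J$ over the set of $f$ with $0\leq f\leq f^0$. This set is
sequentially compact in the weak-$*$ topology of $L^\infty$. Suppose that
$f^n\to f$ in it. Since $K$ is locally integrable, $R(f^n)\to R(f)$
pointwise, with the bounded majorant $|K|*f^0$. Hence
$$
I(f^n)-I(f)=\int\bigl(|R(f^n)|^2-|R(f)|^2\bigr)f^n
+\int|R(f)|^2(f^n-f)\to0 .
$$
Likewise $\varphi_t*f^n\to\varphi_t*f$ pointwise, with the majorant
$|\varphi_t|*f^0\in L^3$, so $S'(f^n)\to S'(f)$. Finally,
$\int f^n\to\int f$. Therefore $J$ attains its minimum at some $f$. Since
$J(f)\leq J(f^0)<0=J(0)$, we have $\int f>0$.

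Consider the open set $U=\{H-\varepsilon P+\lambda>0\}$. The functions
$f-\tau\chi_Uf$ are admissible for $0\leq\tau\leq1$, so minimality and
\eqref{variations} give
$$
\int_U(H-\varepsilon P+\lambda)f\leq0 .
$$
Thus $f=0$ almost everywhere on $U$, which means that $U$ does not meet
$\supp(f)$.
\end{proof}

\subsection{The conclusion of the proof of Proposition \ref{prop2}}
Take $f$ from Lemma \ref{extremal}, and set
$$
v=H-\varepsilon P+\lambda\,\frac{k*f}{\|k*f\|_\infty}.
$$
This function is bounded and continuous. It is smooth outside $\supp(f)$,
and $v\leq0$ on $\supp(f)$. Since $H-\varepsilon P=O(|x|^{-s})$, Lemma
\ref{harmonic} shows that
$$
\lim_{|x|\to\infty}|x|^{s-1}v(x)=\frac{\lambda\int f}{\|k*f\|_\infty}>0 .
$$
So $v$ is positive far from the origin, and, as $s>1$, it tends to $0$ at
infinity. It therefore attains a positive maximum over $\Rd$ at some point
$x_0$, and necessarily $x_0\notin\supp(f)$.

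The integrand defining $Lv(x_0)$ is nonnegative, and it is strictly
positive for large $|h|$. Hence $Lv(x_0)>0$. On the other hand, Lemmas
\ref{harmonic} and \ref{key} give
$$
Lv(x_0)=LH(x_0)-\varepsilon LP(x_0)
\leq(-1+\varepsilon C_1)\,\Gamma(R(f))(x_0)=0 .
$$
This contradiction proves Proposition \ref{prop2}, and with it Theorems
\ref{weak} and \ref{strong}.\qed

\medskip

The condition $s>d-1$ entered as the inequality $\sigma<2$, which allows
$L$ to be written with a positive kernel. The argument says nothing about
$s\leq d-1$.

\section{The Wolff potential and capacity}\label{capsec}

For every $\beta>0$, the gauge $\Phi(t)=e^{-1/t^\beta}$ is bounded by a
constant multiple of $t^2$. Under the hypothesis of Theorem \ref{strong},
the exponential potential
$\int_0^\infty\Phi\bigl(\mu(B(x,r))/r^s\bigr)\frac{dr}{r}$ of \cite{JNV} is
thus $\mu$-integrable for every $\beta>0$.

The inequality \eqref{general} also covers the $L^2(\mu)$ hypothesis
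considered in \cite{JNRT}. Write
$R_\delta(\mu)(x)=\int_{|x-y|>\delta}K(x-y)\,d\mu(y)$.

\begin{cor}
If $\mu$ is finite and $\mu(B(x,r))\leq\Lambda r^s$ for all balls, then
$$
\int\W(\mu)\,d\mu\leq C\Lambda^2\mu(\Rd)
+C\sup_{\delta>0}\int|R_\delta(\mu)|^2d\mu .
$$
\end{cor}

\begin{proof}
Let $|z|<\delta$. We have $|K*\rho_\delta|\leq C\delta^{-s}$ everywhere, and
$$
|(K*\rho_\delta)(x+z-y)-K(x-y)|\leq\frac{C\delta}{|x-y|^{s+1}}
\quad\text{if }|x-y|>4\delta .
$$
Integrating in $y$ and using the growth condition, we obtain
$|R(\rho_\delta*\mu)(x+z)|\leq|R_{4\delta}(\mu)(x)|+C\Lambda$. It remains to
insert this into
$$
I(\rho_\delta*\mu)=\iint|R(\rho_\delta*\mu)(x+z)|^2\rho_\delta(z)\,dz\,d\mu(x)
$$
and to apply \eqref{general}.
\end{proof}

Finally, for a compact set $E$, let $\gamma_s(E)$ be the supremum of
$\mu(E)$ over nonnegative measures supported on $E$ with
$\|R(\mu)\|_{L^\infty}\leq1$. Let $\operatorname{cap}(E)$ be the same
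supremum under the condition that $\W(\mu)\leq1$ on $\Rd$. The following
bound is known from \cite{JNRT}, and we deduce it as in
\cite[Section 7]{JNV}.

\begin{cor}
For every compact $E\subset\Rd$, we have
$\gamma_s(E)\leq C\operatorname{cap}(E)$.
\end{cor}

\begin{proof}
Let $\mu\neq0$ be admissible for $\gamma_s(E)$. By Theorem \ref{strong},
there is $A=A(s,d)$ such that the set $E'=\{x\in E:\W(\mu)(x)\leq A\}$ has
$\mu(E')\geq\mu(E)/2$. This set is compact because $\W(\mu)$ is lower
semicontinuous. Put $\nu=\chi_{E'}\mu$. Given $x\in\Rd$, let $z$ be a point
of $E'$ closest to $x$. Then $\nu(B(x,r))\leq\mu(B(z,2r))$ for all $r>0$,
and so $\W(\nu)(x)\leq4^sA$. Hence $\nu/(2^s\sqrt A)$ is admissible for
$\operatorname{cap}(E)$.
\end{proof}

\end{document}
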